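# A Short Proof of the Hydrodynamic Limit and Propagation of Chaos for Annihilating Random Walks in Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two families of random walks move in adjacent Lipschitz domains and annihilate in pairs near the interface. We give a short proof of the hydrodynamic limit and of the propagation of chaos, uniform up to the boundary, due to Chen and Fan. No BBGKY hierarchy is needed: deleting one particle changes the set of survivors by one element, and this yields concentration. All the discrete heat kernel estimates are proved here, and the moment condition on the initial data is removed. We also show that in dimension three the original statements require a condition on the lattice, which the original proof uses implicitly.

## 1 Introduction

In a solar cell, positive and negative charges diffuse in two materials and recombine where the materials touch. Chen and Fan [CF1] proposed a lattice model of this process. Two adjacent domains $D_+,D_-\subset\mathbb R^d$ with interface $I$ are replaced by grids of mesh $\varepsilon$. Each grid carries $N=\varepsilon^{-d}$ random walks, and two walks that face each other across $I$ annihilate at a rate of order $1/\varepsilon$. The reaction thus depends on single sites along a rough boundary, which the empirical measure does not resolve.

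The analysis in [CF1] uses correlation functions, as earlier work on reaction-diffusion systems did [BDPP, D]. It derives a BBGKY hierarchy by duality, proves uniqueness for it by a tree expansion, and obtains tightness from martingale estimates. It rests on a local central limit theorem, reached through a discrete isoperimetric inequality, two-sided Gaussian bounds and Hölder estimates. For a related system of reflected diffusions, the same authors [CF2] avoided the hierarchy by identifying the first two moments of subsequential limits. These two papers are the closest predecessors of this one. Numbered references to [CF1] are to its arXiv version.

### 1.1 Main results

Suppose that the walks in $D_\pm$ approximate reflected Brownian motion with drift $\frac12\nabla\log\rho_\pm$. Theorem 2.6 says that the empirical measures converge, as processes, to $u_\pm(t,x)\rho_\pm(x)\,dx$, where
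$$
\partial_tu_\pm=\tfrac12\Delta u_\pm+\tfrac12\nabla\log\rho_\pm\cdot\nabla u_\pm\ \text{ in }D_\pm,\qquad 
\frac{\partial u_\pm}{\partial \vec n_\pm}=\frac{\lambda}{\rho_\pm}\,u_+u_-\mathbf 1_I\ \text{ on }\partial D_\pm, \tag{1.1}
$$
and $\vec n_\pm$ is the inward normal. Theorem 2.7 says that every correlation function converges to a product of $u_+$'s and $u_-$'s, uniformly up to the boundary. These are the two main theorems of [CF1], without the second moment hypothesis made there.

One correction is unavoidable. For $d=3$, the lattice that [CF1] assigns to a Lipschitz domain may contain long dangling paths. Section 6 shows that **both theorems, as printed, can then be false**. We therefore assume that the lattice has no such paths (Definition 2.2). This holds whenever the isoperimetric inequality on which [CF1] relies is true, so every case in which that proof applies is covered. It is automatic for $d\le2$ and for $C^1$ domains. In an arbitrary Lipschitz domain it holds once the dangling paths are cut off.

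### 1.2 Key ideas

The first observation is that the systems with and without a given particle always differ by one survivor. The Efron–Stein inequality then bounds the variance of the empirical measure by $O(1/N)$. The single discrepancy is the tracer of Cabezas, Rolla and Sidoravicius [CRS, §3.1], who build on work of Bramson and Lebowitz. The same deletion argument gives concentration for greedy matchings; see Mihail and Tröbst [MT].

The second observation is that a tagged particle is unlikely to die during a short time. Each correlation function is therefore close to the mean of a product of smoothed empirical measures, and this mean factorizes by concentration. What remains is a closed equation for the one-particle density. Comparison with non-interacting particles is also used in [CF1, CF2].

For the heat kernel, we carry the Nash and trace inequalities from the domain to the lattice by a partition of unity, in the manner of [CS]. Nash's on-diagonal and entropy arguments [N] give the bounds we need, and the classical compactness method for finite differences gives the local limit theorem.

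Section 2 contains the model and the statements. Sections 3 and 4 prove propagation of chaos and the hydrodynamic limit. Section 5, which is independent of them, proves the heat kernel estimates. Section 6 examines the lattice condition and is not needed for the proofs of the two theorems.

## 2 Notation and Preliminaries

Throughout, $\varepsilon=2^{-j}$ is small and $N=\varepsilon^{-d}$. Positive constants $c,C$ do not depend on $\varepsilon$, on the initial configuration, or on points and times. Subscripts indicate further dependence.

### 2.1 The particle system

**Assumption 2.1.** $D_+$ and $D_-$ are disjoint bounded Lipschitz domains in $\mathbb R^d$, and $I=\partial D_+\cap\partial D_-$ carries the surface measure $\sigma$. The functions $\rho_\pm\in C^1(\overline D_\pm)$ are strictly positive, and $\lambda>0$.

*The lattice.* Let $D$ be either domain, with a fixed dyadic base point. Its *full lattice* consists of the vertices and edges of $\varepsilon\mathbb Z^d$ that can be reached from the base point along edges contained in $D$. This is the graph used in [CF1]. The *depth* of a point is its distance to $\mathbb R^d\setminus D$.

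**Definition 2.2.** Subgraphs $D^\varepsilon$ of the full lattices are *admissible* if there is a $K$ such that, for all small $\varepsilon$:

- **(L1)** each point of $\varepsilon\mathbb Z^d$ of depth greater than $d\varepsilon$ is a vertex of degree $2d$;
- **(L2)** each vertex is within $K$ steps of a vertex of depth greater than $2d\varepsilon$.

**Proposition 2.3.** *Let $D$ be a bounded Lipschitz domain.*

*(a) For large $K$, deleting from the full lattice the vertices that violate (L2) leaves an admissible lattice.*

*(b) The full lattice is itself admissible if $d\le2$, if $D$ has Lipschitz constant less than $(d-1)^{-1/2}$ (for instance if $D$ is $C^1$), or if it satisfies the isoperimetric inequality stated in [CF1, Theorem 5.5].*

The proof is in Section 6. Until then, $D^\varepsilon_\pm$ are admissible. To treat both signs at once we use the disjoint unions $\mathbf D=\overline D_+\sqcup\overline D_-$ and $\mathbf D^\varepsilon=D_+^\varepsilon\sqcup D_-^\varepsilon$. A pair such as $(\rho_+,\rho_-)$ becomes a single function $\rho$.

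*The walks.* Each edge has a conductance $\mu_{xy}=\mu_{yx}$ satisfying
$$
c\varepsilon^{d-2}\le\mu_{xy}\le C\varepsilon^{d-2},\qquad \mu_{xy}=\tfrac12\varepsilon^{d-2}\rho(x)(1+O(\varepsilon))\ \text{ if }x\text{ has degree }2d. \tag{2.1}
$$
The explicit conductances of [CF1, §2.1.2] have these properties. Put
$$
m(x)=\frac{\varepsilon^2}{d}\sum_y\mu_{xy},\qquad A^\varepsilon f(x)=\frac1{m(x)}\sum_y\mu_{xy}\,(f(y)-f(x)).
$$
The walk $X$ with generator $A^\varepsilon$ jumps at rate $d/\varepsilon^2$ and is reversible for $m$. We have $m(x)\asymp\varepsilon^d$, and $m\to\rho\,dx$ weakly.

*The interface.* Partition $I$ into finitely many Borel cells of diameter at most $C\varepsilon$. The set $I^\varepsilon$ contains one point $z$ from each cell, and $\sigma_\varepsilon(z)$ is the area of that cell. Clearly $\sigma_\varepsilon\to\sigma$ weakly on $I$. The choice made in [CF1] is of this form. Let $z_\pm$ be a vertex of $D^\varepsilon_\pm$ closest to $z$.

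*The dynamics.* Start $N$ particles in each lattice. Given their starting points, let $X_1,\dots,X_{2N}$ be independent walks, run forever. For each pair of opposite signs and each $z\in I^\varepsilon$, take an independent Poisson clock of rate
$$
\kappa(z)=\frac{\lambda\,\sigma_\varepsilon(z)}{2N\,m(z_+)\,m(z_-)}. \tag{2.2}
$$
The pair *meets* if this clock rings while the pair occupies $(z_+,z_-)$. Meetings are examined in chronological order. If both particles are alive, both die; otherwise nothing happens.

Let $S_t$ be the set of labels alive at time $t$. The empirical measure on $\mathbf D$ is
$$
\mathfrak X^N_t=\frac1N\sum_{i\in S_t}\delta_{X_i(t)}.
$$
For $\mathbf x=(x_1,\dots,x_k)\in(\mathbf D^\varepsilon)^k$, the correlation function is
$$
\gamma^\varepsilon_t(\mathbf x)=\frac{1}{N^k\,m(x_1)\cdots m(x_k)}\sum_{\mathbf i}\mathbb P\big(X_{i_l}(t)=x_l\text{ and }i_l\in S_t\text{ for all }l\le k\big), \tag{2.3}
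$$
where $\mathbf i$ runs over $k$-tuples of distinct labels. These are the correlation functions of [CF1], with the points of both signs listed together.

### 2.2 Heat kernels

On each domain, let $P_t$ be the semigroup in $L^2(\rho\,dx)$ of the form
$$
\mathcal E(f,h)=\tfrac12\int\nabla f\cdot\nabla h\,\rho\,dx,\qquad f,h\in W^{1,2}(D).
$$
We use the classical fact that $P_t$ has a symmetric kernel $p(t,x,y)$ with respect to $\rho\,dx$, continuous on $(0,\infty)\times\overline D\times\overline D$ [BH, GS].

Let $P^\varepsilon_t$ be the semigroup of the walk and $p^\varepsilon$ its kernel with respect to $m$. Both kernels vanish between different sides. For $x$ on the side $\pm$ and $z$ on the interface, write $g^\varepsilon(t,x,z)=p^\varepsilon(t,x,z_\pm)$, and write $g(t,x,z)=p(t,x,z)$ with $z$ regarded as a point of $\overline D_\pm$.

**Theorem 2.4.** *For $x,y\in\mathbf D^\varepsilon$, $t>0$ and $0<\delta\le1$,*
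$$p^\varepsilon(t,x,y)\le C(t\wedge1)^{-d/2}, \tag{2.4}$$
$$\int_0^\delta\sum_{z\in I^\varepsilon}\sigma_\varepsilon(z)\,g^\varepsilon(t,x,z)\,dt\le C\delta^{1/3}, \tag{2.5}$$
$$\mathbb E_x\sup_{t\le\delta}|X(t)-x|\le C\delta^{1/3}. \tag{2.6}$$
*Moreover, for $0<a<b$,*
$$\lim_{\varepsilon\to0}\ \sup_{t\in[a,b]}\ \max_{x,y\in\mathbf D^\varepsilon}|p^\varepsilon(t,x,y)-p(t,x,y)|=0. \tag{2.7}$$

This is proved in Section 5. Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain for $x\in\mathbf D$
$$
\int_0^\delta\!\!\int_I g(t,x,z)\,\sigma(dz)\,dt\le C\delta^{1/3},\qquad \int|y-x|\,p(\delta,x,y)\rho(y)\,dy\le C\delta^{1/3}. \tag{2.8}
$$
In particular, $P_tf\to f$ uniformly as $t\to0$ for every $f\in C(\mathbf D)$.

### 2.3 The limiting equation

As in [CF1], a *weak solution* of (1.1) with initial value $u_0\in C(\mathbf D)$ is a continuous function $u_t(x)=u_\pm(t,x)$ on $[0,\infty)\times\mathbf D$ such that
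$$
u_t(x)=P_tu_0(x)-\frac\lambda2\int_0^t\!\!\int_I g(t-r,x,z)\,u_+(r,z)\,u_-(r,z)\,\sigma(dz)\,dr. \tag{2.9}
$$

**Lemma 2.5.** *Equation (2.9) has at most one continuous solution on any interval $[0,T]$.*

*Proof.* Suppose two solutions agree up to time $s$. Let $\Delta$ be their largest difference during $[s,s+\delta]\cap[0,T]$. Both are bounded, so (2.8) gives $\Delta\le C'\delta^{1/3}\Delta$, with $C'$ independent of $s$ and $\delta$. Thus $\Delta=0$ for a fixed small $\delta$, and we iterate. ∎

Existence will be part of Proposition 3.4.

### 2.4 Main results (precise statements)

Suppose that Assumption 2.1 holds and that the lattices are admissible. The initial configurations may be random. We assume only that
$$
\mathfrak X_0^N\to u_0\,\rho\,dx\quad\text{in law, for some }u_0\in C(\mathbf D). \tag{2.10}
$$

**Theorem 2.6 (Hydrodynamic limit).** *There is a unique weak solution $u$ of (1.1) with initial value $u_0$. For every $T>0$ and $\phi\in C(\mathbf D)$,*
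$$
\sup_{t\le T}\Big|\langle\mathfrak X^N_t,\phi\rangle-\int\phi\,u_t\,\rho\,dx\Big|\to0\quad\text{in probability}.
$$
*Consequently $\mathfrak X^N$ converges in law to $(u_t\rho\,dx)_{t\le T}$ in the Skorokhod space $D([0,T],M_{\le1}(\overline D_+)\times M_{\le1}(\overline D_-))$, where $M_{\le1}$ denotes the measures of mass at most one with the weak topology.*

**Theorem 2.7 (Propagation of chaos).** *For every $k\ge1$ and $0<a<b$,*
$$
\lim_{\varepsilon\to0}\ \sup_{t\in[a,b]}\ \max_{\mathbf x\in(\mathbf D^\varepsilon)^k}\Big|\gamma^\varepsilon_t(\mathbf x)-\prod_{l=1}^ku_t(x_l)\Big|=0.
$$

**Remark 2.8.** In [CF1], $\gamma_t^\varepsilon$ is extended to $\mathbf D^k$ by interpolating between nearby vertices. Since $u$ is continuous, the extension also converges uniformly.

We have adjusted two normalizations. The initial limit is printed in [CF1] without the factor $\rho$, which the conclusion at $t=0$ requires. The pair rate printed there is $2\kappa(z)$, which leads to (1.1) with $2\lambda$ in place of $\lambda$. Since $\lambda$ is arbitrary, that rate is covered too.

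## 3 Propagation of Chaos

Until the last proof of this section, the initial positions are deterministic. We drop $\varepsilon$ from $\gamma^\varepsilon$ and write $v_t(x)=\gamma_t(x)$ for the one-particle density. The density without annihilation is
$$
w_t(x)=P_t^\varepsilon v_0(x)=\langle\mathfrak X_0^N,p^\varepsilon(t,\cdot,x)\rangle .
$$
Dropping the survival conditions from (2.3), and using (2.4), gives
$$
\gamma_t(\mathbf x)\le\prod_l w_t(x_l),\qquad w_t\le C_a\quad\text{for }t\ge a>0. \tag{3.1}
$$

### 3.1 Deleting one particle

**Lemma 3.1.** *For every $t\ge0$ and every function $\phi$ on $\mathbf D^\varepsilon$,*
$$\operatorname{Var}\langle\mathfrak X^N_t,\phi\rangle\le2\|\phi\|_\infty^2/N.$$

*Proof.* Run the system with and without particle $i$, using the same walks and clocks. We claim that the two sets of survivors always differ by exactly one label. This is true at time $0$.

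Suppose that just before a meeting the two sets are, in some order, $S$ and $S\cup\{j\}$ with $j\notin S$. A meeting that does not involve $j$ has the same effect on both sets. A meeting of $j$ with $j'\notin S$ affects neither. A meeting of $j$ with $j'\in S$ leaves $S$ unchanged and turns $S\cup\{j\}$ into $S\setminus\{j'\}$. The claim follows.

Let $U_i$ consist of the walk $X_i$ and, if $i$ is a positive particle, of all clocks of pairs containing $i$. Then $Z=\langle\mathfrak X_t^N,\phi\rangle$ is a function of the independent variables $U_1,\dots,U_{2N}$. Its value $Z_i$ in the system without $i$ does not depend on $U_i$, and $|Z-Z_i|\le\|\phi\|_\infty/N$ by the claim. In this situation the Efron–Stein inequality [BLM, Theorem 3.1] states that $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$. ∎

### 3.2 Factorization

For $s<t$, define $\gamma_{s,t}$ by (2.3) with the condition $i_l\in S_t$ replaced by $i_l\in S_s$. For $k=1$ we have $\gamma_{s,t}=P^\varepsilon_{t-s}v_s$.

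**Lemma 3.2.** *If $0<a\le s<t\le s+1$, then $0\le\gamma_{s,t}(\mathbf x)-\gamma_t(\mathbf x)\le C_{a,k}(t-s)^{1/3}$.*

*Proof.* A tuple $\mathbf i$ contributes to the difference only if $X_{i_l}(t)=x_l$ for all $l$ and some $i_l$ meets a particle $j$ during $(s,t]$. We bound the probability of this by the expected number of such meetings, which involves only the independent walks. By symmetry, it suffices to count meetings of $i_1$, with $x_1\in D_+^\varepsilon$.

We have
$$\sum_i\mathbb P(X_i(r)=y)=Nm(y)w_r(y),\qquad N m(z_+)m(z_-)\kappa(z)=\tfrac\lambda2\sigma_\varepsilon(z).$$
Apply the Markov property at the meeting time $r$ and sum over labels. The partners $j\notin\{i_1,\dots,i_k\}$ contribute at most
$$
\frac\lambda2\int_s^t\sum_z\sigma_\varepsilon(z)\,w_r(z_+)\,w_r(z_-)\,p^\varepsilon(t-r,z_+,x_1)\prod_{l=2}^kw_t(x_l)\,dr .
$$
The partner $j=i_l$ contributes at most the same expression, with the factor $w_t(x_l)$ replaced by
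$$\frac{p^\varepsilon(t-r,z_-,x_l)}{N}\le\frac1{Nm(x_l)}\le C.$$
Now use (3.1) and (2.5). ∎

**Proposition 3.3.** *Uniformly in $t\ge a>0$, in $\mathbf x$ and in the initial positions,*
$$\Big|\gamma_t(\mathbf x)-\prod_lv_t(x_l)\Big|\le C_{a,k}\,N^{-1/(2+3kd)}.$$

*Proof.* Let $0<\delta\le1\wedge(a/2)$, $s=t-\delta$ and $Y_l=\langle\mathfrak X^N_s,p^\varepsilon(\delta,\cdot,x_l)\rangle$. By the Markov property at time $s$,
$$
\gamma_{s,t}(\mathbf x)=N^{-k}\,\mathbb E\sum_{\mathbf i\in S_s^k\text{ distinct}}\ \prod_lp^\varepsilon(\delta,X_{i_l}(s),x_l).
$$
At most $C_kN^{k-1}$ tuples contain a repetition. So by (2.4), this differs from $\mathbb E\prod_lY_l$ by at most $C_k\delta^{-kd/2}/N$.

By (2.4) and Lemma 3.1,
$$0\le Y_l\le C\delta^{-d/2},\qquad \mathbb E|Y_l-\mathbb EY_l|\le C\delta^{-d/2}N^{-1/2}.$$
Also $\mathbb EY_l=P^\varepsilon_\delta v_s(x_l)$. Replacing the factors by their means one at a time gives
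$$
\Big|\gamma_{s,t}(\mathbf x)-\prod_lP^\varepsilon_\delta v_s(x_l)\Big|\le C_k\,\delta^{-kd/2}N^{-1/2}.
$$
By Lemma 3.2, we may replace $\gamma_{s,t}$ by $\gamma_t$, and each factor $P_\delta^\varepsilon v_s\le w_t$ by $v_t$, at a total cost of $C_{a,k}\delta^{1/3}$. Take $\delta=N^{-3/(2+3kd)}$. ∎

### 3.3 The one-particle density

**Proposition 3.4.** *If $\mathfrak X_0^N\to u_0\rho\,dx$ weakly, then (2.9) has a continuous solution $u$, and $v-u\to0$ uniformly on $[a,b]\times\mathbf D^\varepsilon$ for all $0<a<b$.*

*Proof.* **Step 1: compactness.** Let $s\ge a$, $\delta\le1/2$ and $t\in[s+\delta,s+2\delta]$. Lemma 3.2 with $k=1$ and (2.7) give
$$
\Big|v_t(x)-\sum_yp(t-s,x,y)\,v_s(y)\,m(y)\Big|\le C_a\delta^{1/3}+o(1)\qquad(\varepsilon\to0),
$$
uniformly in $s,t,x$. The measure $v_sm$ has mass at most $2$, and $p$ is uniformly continuous on $[\delta,2\delta]\times\mathbf D^2$. Since $\delta$ is arbitrary, the bounded functions $v$ are asymptotically equicontinuous on compact subsets of $(0,\infty)\times\mathbf D$.

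By the Arzelà–Ascoli argument, every subsequence has a further subsequence along which $v$ converges locally uniformly to some $u\in C((0,\infty)\times\mathbf D)$. By (2.7) we have $w_t\to P_tu_0$, so $0\le u_t\le P_tu_0\le\|u_0\|_\infty$.

**Step 2: the equation at positive times.** The expected number of annihilations per unit time at $z$ is $\frac\lambda2N\sigma_\varepsilon(z)\gamma_t(z_+,z_-)$. Hence the forward equation for the mean occupation numbers reads
$$
\partial_tv_t=A^\varepsilon v_t-\frac{\lambda}{2m}\sum_z\sigma_\varepsilon(z)\,\gamma_t(z_+,z_-)\,(\mathbf 1_{z_+}+\mathbf 1_{z_-}).
$$
By Duhamel's formula, for $0<s<t$,
$$
v_t(x)=P^\varepsilon_{t-s}v_s(x)-\frac\lambda2\int_s^t\sum_z\sigma_\varepsilon(z)\,g^\varepsilon(t-r,x,z)\,\gamma_r(z_+,z_-)\,dr .
$$
Proposition 3.3 shows that $\gamma_r(z_+,z_-)-u_+(r,z)u_-(r,z)\to0$ uniformly for $r\in[s,t]$ and $z\in I^\varepsilon$. By (2.5) and (2.8), the times $r>t-\delta$ contribute at most $C_s\delta^{1/3}$, both to this integral and to its continuum analogue. For the other times we use (2.7) and $\sigma_\varepsilon\to\sigma$. Thus
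$$
u_t(x)=P_{t-s}u_s(x)-\frac\lambda2\int_s^t\!\!\int_Ig(t-r,x,z)\,u_+(r,z)\,u_-(r,z)\,\sigma(dz)\,dr. \tag{3.2}
$$

**Step 3: the initial value.** Fix $h>0$ and $s\le1$. For small $\varepsilon$, a particle that is dead at time $s$ either started within $2h$ of $I$ or has moved by more than $h$. By (2.6) and the convergence of $\mathfrak X_0^N$,
$$
\int|P_su_0-u_s|\,\rho\,dx=\lim_{\varepsilon\to0}\frac{\mathbb E\,(2N-|S_s|)}N\le C\|u_0\|_\infty h+\frac{Cs^{1/3}}{h}.
$$
The left side therefore tends to $0$ as $s\to0$. Since $p$ is bounded at times near $t$, it follows that $P_{t-s}u_s\to P_tu_0$. Letting $s\to0$ in (3.2) gives (2.9).

By (2.8) and (2.9), $u_t\to u_0$ uniformly as $t\to0$, so $u$ is continuous up to time $0$. Lemma 2.5 shows that $u$ does not depend on the subsequence. ∎

*Proof of Theorem 2.7.* For deterministic initial positions, combine Propositions 3.3 and 3.4. In general, Skorokhod's representation theorem lets us assume that (2.10) holds almost surely. Given the initial positions, the supremum in the theorem then tends to $0$ almost surely. It is bounded by a constant, by (3.1). Take expectations. ∎

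## 4 Hydrodynamic Limit

*Proof of Theorem 2.6.* By the same conditioning, we may take the initial positions to be deterministic. By density, we may take $\phi$ to be Lipschitz on each side. Proposition 3.4 and Lemma 3.1 give, for each fixed $t$,
$$
\langle\mathfrak X_t^N,\phi\rangle\to\int\phi\,u_t\,\rho\,dx\quad\text{in probability}. \tag{4.1}
$$

Fix $\delta\le1$. Treating survivors and dead particles separately, we get for each $s\ge0$
$$
\sup_{t\in[s,s+\delta]}|\langle\mathfrak X^N_t-\mathfrak X^N_s,\phi\rangle|\le\frac{\operatorname{Lip}(\phi)}N\sum_{i=1}^{2N}\sup_{t\in[s,s+\delta]}|X_i(t)-X_i(s)|+\|\phi\|_\infty\langle\mathfrak X^N_s-\mathfrak X^N_{s+\delta},1\rangle .
$$
The summands are independent and bounded, and their means are at most $C\delta^{1/3}$ by (2.6). So the first term is at most $C_\phi\delta^{1/3}$ with probability tending to one. By (4.1), the second term converges in probability to $\|\phi\|_\infty\int(u_s-u_{s+\delta})\rho\,dx$.

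Apply this bound and (4.1) at the finitely many multiples $s$ of $\delta$ in $[0,T]$, and then let $\delta\to0$. Since $u$ is uniformly continuous on $[0,T+1]\times\mathbf D$, the first assertion follows. Applied to a countable dense set of functions $\phi$, it gives convergence in the uniform topology, and hence in the Skorokhod topology. ∎

## 5 Local Central Limit Theorem

We prove Theorem 2.4 on one domain $D$. For functions on $D^\varepsilon$, the norms $\|\cdot\|_q$ refer to $m$. With sums running over edges, put
$$
\mathcal E^\varepsilon(f,h)=\sum_{\{x,y\}}\mu_{xy}(f(x)-f(y))(h(x)-h(y)),\qquad\|\nabla^\varepsilon f\|_q^q=\varepsilon^{d-q}\sum_{\{x,y\}}|f(x)-f(y)|^q .
$$
Then $\mathcal E^\varepsilon(f):=\mathcal E^\varepsilon(f,f)\asymp\|\nabla^\varepsilon f\|_2^2$.

We use four textbook facts about a bounded Lipschitz domain [AF]. The restrictions of smooth functions on $\mathbb R^d$ are dense in $W^{1,2}(D)$. The embedding $W^{1,2}(D)\subset L^2(D)$ is compact. The Nash and trace inequalities hold:
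$$
\|F\|_{L^2}^{2+4/d}\le C\|F\|_{W^{1,2}}^2\|F\|_{L^1}^{4/d},\qquad\int_{\partial D}|F|\,d\sigma\le C\|F\|_{W^{1,1}}. \tag{5.1}
$$

### 5.1 From the lattice to the domain

By the Lipschitz property, there are $r_0,\beta>0$ such that each $\xi\in\overline D$ has a unit vector $e$ with
$$
B(\zeta+se,\beta s)\subset D\quad\text{for all }\zeta\in\overline D\cap B(\xi,r_0),\ 0<s\le r_0. \tag{5.2}
$$
In particular, a small ball in $D$ near $\xi$ stays in $D$ when it is translated along $e$.

Every curve is *shadowed* by a path in $\varepsilon\mathbb Z^d$ that stays within $\sqrt d\,\varepsilon/2$ of it. To find one, use the centres of those closed cubes $x+[-\varepsilon/2,\varepsilon/2]^d$ that the curve meets.

**Lemma 5.1.** *There is $R\ge d$ such that every point of $\overline D$ is within distance $R\varepsilon$ of a vertex. For each $L$ and all small $\varepsilon$, vertices $x,y$ with $|x-y|\le L\varepsilon$ are joined by at most $C_L$ edges.*

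*Proof.* The first claim follows from (L1) and (5.2) with $s=C\varepsilon$. For the second, (L2) lets us assume that $x$ and $y$ have depth greater than $2d\varepsilon$, after increasing $L$. Take $e$ from (5.2) at $x$, and let $s=(L+2d)\varepsilon/\beta$. The polygonal line through $x$, $x+se$, $y+se$, $y$ has depth at least $2d\varepsilon$ throughout. By (L1), a path shadowing it lies in $D^\varepsilon$. ∎

Let $\Lambda$ be the set of vertices of depth at most $R\varepsilon$. It has $O(\varepsilon^{1-d})$ elements. It contains the vertices closest to points of $I$, and all vertices of degree less than $2d$. For $f$ on $D^\varepsilon$ and $\xi\in\overline D$, define
$$
\tilde f(\xi)=\frac{\sum_x\omega_x(\xi)f(x)}{\sum_x\omega_x(\xi)},\qquad\omega_x(\xi)=(4R\varepsilon-|\xi-x|)^+ .
$$

**Lemma 5.2.** *For $q=1,2$ we have $\|\tilde f\|_{L^q}\le C\|f\|_q$ and $\|\nabla\tilde f\|_{L^q}\le C\|\nabla^\varepsilon f\|_q$. For $f\ge0$,*
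$$
\|f\|_2^{2+4/d}\le C\big(\mathcal E^\varepsilon(f)+\|f\|_2^2\big)\|f\|_1^{4/d},\qquad \varepsilon^{d-1}\sum_{x\in\Lambda}f(x)\le C\big(\|f\|_1+\|\nabla^\varepsilon f\|_1\big). \tag{5.3}
$$

*Proof.* The denominator of $\tilde f$ is comparable to $\varepsilon$. So the normalized weights are $C/\varepsilon$-Lipschitz, sum to one, and have bounded overlap. By Lemma 5.1, almost everywhere on $D\cap B(x,2R\varepsilon)$,
$$
|\tilde f-f(x)|+\varepsilon|\nabla\tilde f|\le C\sum_{\{y,y'\}\subset B(x,C\varepsilon)}|f(y)-f(y')|, \tag{5.4}
$$
where the sum is over edges. This gives the norm bounds.

If $f\ge0$, then $\tilde f\ge cf(x)$ on $\overline D\cap B(x,2R\varepsilon)$. This set has volume at least $c\varepsilon^d$. For $x\in\Lambda$, it meets $\partial D$ in a set of area at least $c\varepsilon^{d-1}$. Hence
$$\|f\|_2\le C\|\tilde f\|_{L^2},\qquad \varepsilon^{d-1}\sum_\Lambda f\le C\int_{\partial D}\tilde f\,d\sigma.$$
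Apply (5.1) to $\tilde f$. ∎

### 5.2 Proof of the three bounds

Write $q_t=p^\varepsilon(t,x,\cdot)$. Then $\|q_t\|_1=1$, and $q_t>0$ because the graph is connected by Lemma 5.1.

*Proof of (2.4).* By (5.3), the function $G(t)=e^{-2t}\|q_t\|_2^2$ satisfies $G'\le-cG^{1+2/d}$. Hence $G(t)\le Ct^{-d/2}$. The Cauchy–Schwarz inequality in the Chapman–Kolmogorov equation gives (2.4) for $t\le1$. The maximum of $p^\varepsilon(t,\cdot,\cdot)$ is nonincreasing in $t$, which covers $t>1$.

*Proof of (2.5).* The entropy $H(t)=\sum_yq_t(y)\log q_t(y)\,m(y)$ satisfies $-C\le H(t)\le C(1+|\log t|)$, by (2.4). Also
$$
-H'(t)=\mathcal E^\varepsilon(q_t,\log q_t)\ge\sum_{\{y,y'\}}\mu_{yy'}\frac{(q_t(y)-q_t(y'))^2}{q_t(y)+q_t(y')}\ge c\,\|\nabla^\varepsilon q_t\|_1^2 .
$$
The last step is the Cauchy–Schwarz inequality, together with $\sum_{\{y,y'\}}\varepsilon^2\mu_{yy'}(q_t(y)+q_t(y'))=d$. Therefore, for $s\le1$,
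$$
\int_{s/2}^s\|\nabla^\varepsilon q_t\|_1\,dt\le C\sqrt{s\,(1+|\log s|)}\le Cs^{1/3}.
$$
Sum over $s=2^{-n}\delta$, $n\ge0$, and use the second inequality in (5.3):
$$
\int_0^\delta\varepsilon^{d-1}\sum_{y\in\Lambda}q_t(y)\,dt\le C\delta^{1/3}. \tag{5.5}
$$
The cells whose closest vertex is a given $y\in\Lambda$ lie in $B(y,C\varepsilon)$, so their total area is at most $C\varepsilon^{d-1}$. Thus (5.5) implies (2.5).

*Proof of (2.6).* Write $X(t)-x=M_t+\int_0^t\mathbf b(X(r))\,dr$, where $\mathbf b$ is $A^\varepsilon$ applied to the coordinate functions. The martingale $M$ satisfies $\mathbb E|M_\delta|^2=d\delta$. By (2.1), $|\mathbf b|\le C+C\varepsilon^{-1}\mathbf 1_\Lambda$. Doob's inequality and (5.5) give (2.6). ∎

### 5.3 Proof of the local limit theorem

Take any subsequence of meshes and vertices $x_\varepsilon\to x\in\overline D$, and put $q_t=p^\varepsilon(t,x_\varepsilon,\cdot)$. By (2.4) and the spectral theorem,
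$$
\|q_t\|_\infty+\mathcal E^\varepsilon(q_t)+\|\partial_tq_t\|_2\le C_a\quad\text{for }t\ge a .
$$
By Lemma 5.2, $\tilde q_t$ is bounded in $W^{1,2}(D)$ and Lipschitz in $t$ with values in $L^2(D)$, for $t\ge a$. Along a further subsequence, $\tilde q_t\to h_t$ in $L^2(D)$, locally uniformly in $t>0$. The limit $h_t$ is bounded in $W^{1,2}(D)$ for $t\ge a$.

Regard functions on $D^\varepsilon\setminus\Lambda$ as step functions on the cubes of side $\varepsilon$ centred at these vertices, and as zero elsewhere. By (5.4), and since the boundary layer has volume $O(\varepsilon)$, the step functions $q_t$ also converge to $h_t$ in $L^2(D)$. The difference quotients of $q_t$ are bounded in $L^2(D)$. Summation by parts against $C_c^\infty(D)$ shows that they converge weakly to $\nabla h_t$.

Let $\phi\in C^\infty(\mathbb R^d)$. By Cauchy–Schwarz, the edges touching $\Lambda$ contribute $O(\sqrt\varepsilon)$ to $\mathcal E^\varepsilon(q_t,\phi)$. So (2.1) gives $\mathcal E^\varepsilon(q_t,\phi)\to\mathcal E(h_t,\phi)$. Passing to the limit in $\partial_tq_t=A^\varepsilon q_t$, we get
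$$
\int(h_t-h_s)\,\phi\,\rho\,dy=-\int_s^t\mathcal E(h_r,\phi)\,dr,\qquad0<s<t.
$$
By density this holds for all $\phi\in W^{1,2}(D)$. Testing against an eigenbasis of $\mathcal E$ gives $h_t=P_{t-s}h_s$.

By (2.6), the probability measures $h_s\rho\,dy$ converge weakly to $\delta_x$ as $s\to0$. The continuity of $p$ therefore forces $h_t=p(t,x,\cdot)$. In particular, the limit does not depend on the further subsequence.

Finally, if also $y_\varepsilon\to y$ and $t_\varepsilon\to t>0$, the $L^2$ convergence just proved gives
$$
p^\varepsilon(t_\varepsilon,x_\varepsilon,y_\varepsilon)=\sum_\zeta p^\varepsilon(\tfrac{t_\varepsilon}2,x_\varepsilon,\zeta)\,p^\varepsilon(\tfrac{t_\varepsilon}2,y_\varepsilon,\zeta)\,m(\zeta)\ \longrightarrow\ p(t,x,y).
$$
Since $[a,b]\times\overline D^2$ is compact and $p$ is continuous, this proves (2.7). ∎

## 6 The Lattice Condition

### 6.1 Proof of Proposition 2.3

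(a) Start at a lattice point of depth greater than $d\varepsilon$. Move a distance $r_0$ along the direction $e$ of (5.2), and then go to the base point within a fixed compact subset of $D$. A shadowing path stays in $D$, so the full lattice satisfies (L1). This path reaches depth greater than $2d\varepsilon$ in boundedly many steps. Hence, for large $K$, the deletion preserves (L1), and it enforces (L2).

(b) Only (L2) remains to be checked. Let $x$ be a vertex.

*Small Lipschitz constant.* Every unit vector makes an angle of at most $\arctan\sqrt{d-1}$ with some signed coordinate direction. Under the stated bound we may therefore take $e$ in (5.2) to be such a direction, and walk along it. This also covers $d=1$.

*Isoperimetry.* The inequality in question says that a set $A$ carrying at most half the stationary mass has at least $c|A|^{1-1/d}$ outgoing edges. Applied to successive graph balls around $x$, it shows that the ball of radius $K$ has at least $cK^d$ vertices, for fixed $K$ and small $\varepsilon$. If all of them had depth at most $2d\varepsilon$, there would be at most $CK^{d-1}$. This is impossible for large $K$.

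*The plane.* Let $\pi$ be a simple path in the full lattice from $x$ to its first exit from $B(x,L\varepsilon)$, where $L$ is a large constant. If $\pi$ stays within $2\varepsilon$ of the line $x+\mathbb Re$, then by (5.2) one of its endpoints has depth greater than $4\varepsilon$.

Otherwise an arc of $\pi$ crosses a strip of width $2\varepsilon$ parallel to $e$ and cuts it in two. Points of the part lying in the direction $e$ have the form $\zeta+se$ with $\zeta\in\pi$ and $s>0$, so (5.2) applies to them. A lattice path shadowing the axis of the strip must meet the arc. After its last meeting it runs in $D$, and it reaches depth greater than $4\varepsilon$ in boundedly many steps. ∎

### 6.2 The condition cannot be omitted

Let $d=3$ and $\rho\equiv1$, and use the full lattices with the conductances $\varepsilon/2$ of [CF1]. For a planar Lipschitz domain $\Omega$ with closure in $(-4,4)^2$, put
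$$
D_+=\big((0,2]\times\Omega\big)\cup\big((2,3)\times(-4,4)^2\big). \tag{6.1}
$$
This is a Lipschitz domain. Indeed, near the junction it is the union of a half-space and a prism, which have a common interior cone.

Suppose $\zeta\in\Omega\cap\varepsilon\mathbb Z^2$ has none of its four edges contained in $\Omega$. Then the vertices on $(0,2]\times\{\zeta\}$ form a path attached to the rest of the lattice at one end only. We call it a *hair*.

In both examples $u_0=1/|D_\pm|$ on $D_\pm$, and the initial configurations are deterministic, with at most three particles per site. They satisfy both hypotheses of [CF1] on the initial data, and $w_t\le\max v_0\le18$. The solution $u$ exists by Theorem 2.6 and Proposition 2.3(a).

**Example 6.1 (Propagation of chaos fails in a polyhedron).** Let $\Omega$ be the open triangle with vertices $(0,0)$, $(3,2)$, $(2,3)$, and let $D_-=(3,4)\times(-4,4)^2$. The point $(\varepsilon,\varepsilon)$ lies in $\Omega$ and its four neighbours do not, so it carries a hair. This hair has $2/\varepsilon$ vertices and one outgoing edge, contrary to [CF1, Theorem 5.5].

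Leave the hair empty at time $0$, and let $x$ be its free end. Kolmogorov's inequality for the one-dimensional walk gives
$$
v_t(x)\le\mathbb E_x\,v_0(X(t))\le18\,\mathbb P_x(X\text{ leaves the hair by time }t)\le Ct .
$$
But $u_+(t,\cdot)\to1/|D_+|$ uniformly as $t\to0$. So the conclusion of Theorem 2.7 fails for $k=1$ and small $t$.

**Example 6.2 (The hydrodynamic limit fails).** Let $\psi$ interpolate linearly the values $0,1,-1,0$ at the points $-2,-1,0,1$. Fix a small $\theta>0$, and put $\varepsilon_n=2^{-n^2}$ and $h_n=\theta2^{-n}\varepsilon_n$.

At stage $n\ge1$, select every $a\in\varepsilon_n\mathbb Z\cap(0,1)$ for which $[a-2h_n,a+h_n]$ misses the intervals of earlier stages. On this interval set $F(r)=h_n\psi((r-a)/h_n)$. Outside all the selected intervals set $F=0$. Then $F$ is $2$-Lipschitz, and the intervals have total length at most $3\theta$. The sets
$$
\Omega_\pm=\{(s,s'):\ 0<s-s'<1,\ |s'|<1,\ \pm(s'-F(s-s'))>0\}
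$$
are linear images of Lipschitz domains, and so are Lipschitz. Define $D_+$ by (6.1) with $\Omega=\Omega_+$, and let $D_-=(0,1)\times\Omega_-$.

Take $\varepsilon=\varepsilon_n$ and $h=h_n$. If $a$ is selected at stage $n$, then $(a,0)\in\Omega_+$. None of the points $(a+h,0)$, $(a-2h,0)$, $(a,\pm h)$ lies in $\Omega_+$. So $(a,0)$ carries a hair.

Now let $z=(z_1,s,s')\in I^\varepsilon$. Suppose that $z_1\ge\varepsilon$, and that $s-s'$ is more than $3\varepsilon$ away from $\{0,1\}$ and from the intervals of earlier stages. Then every point of $\varepsilon\mathbb Z^3$ closest to $z$ lies on one of these hairs and has first coordinate at most $1$. Since $\varepsilon_n/\varepsilon_{n-1}\to0$, the remaining points of $I^\varepsilon$ have total weight at most $C\theta+o(1)$. Here and below, $c$ and $C$ do not depend on $\theta$. By the first bound in (3.1), the expected mass of each sign destroyed at those remaining points by time $t$ is at most $C\lambda t(\theta+o(1))$.

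The hairs initially hold $O(\varepsilon^{-2})$ particles. There are at most $1/\varepsilon$ of them, and each is entered $O(\varepsilon^{-2}t)$ times on average by time $t$. By the gambler's ruin formula, an entering particle reaches first coordinate $1$ before leaving with probability $O(\varepsilon)$. So the expected number of annihilations at the first kind of point is $O(\varepsilon^{-2})=o(N)$.

The expected loss of mass is thus at most $C\lambda\theta t+o(1)$ along $\varepsilon_n$. On the other hand, since $\sigma(I)\ge1$, equation (2.9) predicts a loss of
$$\frac\lambda2\int_0^t\!\!\int_Iu_+u_-\,d\sigma\,dr\ge c\lambda t$$
for small $t$. For small $\theta$, the conclusion of Theorem 2.6 therefore fails, with either normalization of the rate.
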